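\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\Ht}{\widetilde{\mathsf{H}}}
\newcommand{\Vt}{\widetilde{\mathsf{V}}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Complex Isotropic Cones, Totally-Complex Submanifolds, \\ and Adapted Frames}
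\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aslan, Karigiannis, and Madnick showed that the link of a complex isotropic cone can be built in two ways from a totally-complex submanifold of a quaternionic-K\"ahler orbifold. We give a short proof by treating the ambient $3$-Sasakian manifold as a frame bundle, in which both constructions produce the same bundle of adapted frames.

As applications, we reprove their theorems on doubly Lagrangian submanifolds and on $\Re(\gamma)$-calibrated $3$-folds in twistor spaces. We also show that, in these results, totally-complex surfaces must be assumed superminimal in every ambient dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A hyperk\"ahler manifold $C^{4n+4}$ has a K\"ahler structure $(I_v,\omega_v)$ for each $v \in S^2$, and a submanifold may be special for several of them at once. In particular, it is called \emph{$I_v$-complex isotropic} when it is
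$$I_v\text{-complex, \ \ and \ \ } \omega_w\text{-isotropic for every } w \perp v.$$
This paper concerns complex isotropic cones $\Cone(L)$ inside a hyperk\"ahler cone $C = \Cone(M)$.

The link $M$ is $3$-Sasakian. It fibers over a quaternionic-K\"ahler orbifold $Q$, and for each $v \in S^2$ this fibration factors through the twistor space $Z$ of $Q$:
$$\begin{tikzcd}
M^{4n+3} \arrow[r, hook] \arrow[rd, "p_v"'] \arrow[dd, "h"'] & C^{4n+4} \arrow[d] \\
 & Z^{4n+2} \arrow[ld, "\tau"] \\
Q^{4n} &
\end{tikzcd}$$
We write $p_1 = p_{(1,0,0)}$, and $S^1 \subset S^2$ for the equator $\{(0,\cos\theta,\sin\theta)\}$. Points of the fiber $Z_u$ are complex structures on $T_uQ$, and a totally-complex submanifold $U \subset Q$ (Definition~\ref{def:TC}) has two lifts to $Z$:
\begin{align*}
\widetilde U|_u & = \{z \in Z_u \colon z(T_uU) = T_uU\}, & \LL(U)|_u & = \{z \in Z_u \colon z(T_uU) \perp T_uU\}.
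\end{align*}
Our aim is a short proof of the following theorem of Aslan--Karigiannis--Madnick \cite[Theorems 1.3 and 6.1]{AKM}. The case of complex Lagrangian cones in $\mathbb H^{n+1}$ goes back to Ejiri--Tsukada \cite{ET12}.

\begin{thm} \label{thm:A}
For a submanifold $L^{2k+1} \subset M^{4n+3}$ with $1 \leq k \leq n$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Cone(L)$ is $I_v$-complex isotropic for some $v \in S^1$.
\item Locally, $L$ is $p_v^{-1}(\widetilde U)$, where $v \in S^1$ and $U^{2k} \subset Q$ is totally-complex (and superminimal if $k=1$).
\item Locally, $L$ is a $p_1$-horizontal lift of $\LL(U)$ for such a $U$.
\end{enumerate}
When $L$ is compact and $p_1(L)$ is embedded, the word ``locally'' may be dropped from (3).
\end{thm}

The idea is that a point $x \in M$ provides a frame $(p_1(x),p_2(x),p_3(x))$ of the quaternionic structure of $Q$. Suppose that $U$ is almost-complex with respect to a section $j$ of $Z|_U$, and let $P_v \subset M$ be the set of frames in which $j$ has coordinate vector $v$. The formula for the derivative of a frame shows that $\Cone(P_v)$ is complex isotropic exactly when $j$ is parallel. Conditions (2) and (3) then describe the same sets, because
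$$p_v^{-1}(\widetilde U) = P_v \sqcup P_{-v}, \qquad\qquad p_1^{-1}(\LL(U)) = \bigsqcup_{v \in S^1} P_v.$$

By comparison, the proof in \cite{AKM} characterizes $p_1(L)$ intrinsically in $Z$, using two $2$-forms, the splitting of $TZ$, and a $3$-form $\gamma$. It matches this characterization first with $M$ and then with $Q$. It also invokes theorems of Takeuchi \cite{Tak}, Alekseevsky--Marchiafava \cite{AM01,AM05}, and Storm \cite{Storm}. Our proof of Theorem~\ref{thm:A} uses none of this. The only facts of quaternionic geometry that we quote are the basic properties of the diagram above (Theorem~\ref{thm:Konishi}).

Several ingredients are not new. The description of $M$ as a frame bundle is due to Konishi \cite{Kon}, and the relation between parallel sections and reductions of a connection is classical. The lift $\widetilde U$ was studied in \cite{Tak,AM05}, and $\LL(U)$ was introduced by Ejiri--Tsukada \cite{ET05}. In the compact case, we borrow from \cite{AKM} the idea of using that any two great circles meet.

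The other two main results of \cite{AKM} follow quickly. The first concerns the K\"ahler-Einstein and nearly-K\"ahler forms of $Z$. It is \cite[Theorem 1.2]{AKM}, and is due to Storm \cite{Storm} when $n=1$.

\begin{thm} \label{thm:B}
If $U^{2n} \subset Q^{4n}$ is totally-complex (and superminimal if $n=1$), then $\LL(U)$ is Lagrangian for both $\omega_\KE$ and $\omega_\NK$. Every compact submanifold of $Z$ that is Lagrangian for both forms arises in this way.
\end{thm}

The second is \cite[Theorem 1.1]{AKM}. The $\Sp(n)\U(1)$-structure in it was found by Alexandrov \cite{Alex}.

\begin{thm} \label{thm:C}
The twistor space carries a compatible $\Sp(n)\U(1)$-structure $\gamma \in \Omega^3(Z;\mathbb C)$, and $\Re(\gamma)$ has comass one for the K\"ahler-Einstein metric. If $U^2 \subset Q$ is totally-complex and superminimal, then $\LL(U)$ is $\Re(\gamma)$-calibrated and $\omega_\KE$-isotropic. Every compact $3$-fold in $Z$ with these two properties arises in this way.
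\end{thm}

Our statements differ from those of \cite{AKM} in two respects, both of them necessary. First, superminimality is imposed there only when $n=1$, because it is taken to be automatic when $n \geq 2$. Example~\ref{ex:sphere} shows that it is not automatic for surfaces. Second, we ask only that the complex structure of $U$ exist locally; see Remark~\ref{rmk:local}.

\subsection{Organization and Conventions}

In \S\ref{sec:M}, we set up the structure equations of $M$. In \S\ref{sec:TC}, we study the bundles $P_v$, and in \S\ref{sec:main} we deduce Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in \S\ref{sec:app}. The appendix contains a linear algebra lemma that is needed only for Theorem~\ref{thm:C}. \\

\noindent \textbf{Notation and conventions.}
\begin{itemize} \setlength\itemsep{0mm}
\item As in \cite{AKM}, we work over the smooth part of $Q$. Submanifolds named in hypotheses are embedded and connected.
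\item A submanifold is \emph{locally} of a given type if each of its points has a neighborhood that is an open subset of a submanifold of that type.
\item ``Calibrated'' means calibrated for a suitable orientation.
\item Subscripts $1,2,3$ stand for the standard basis vectors $e_1,e_2,e_3$ of $\R^3$.
\end{itemize}

\section{The Geometry of $3$-Sasakian Manifolds} \label{sec:M}

In this section we view $M$ first as the link of $C$, and then as a bundle of frames over $Q$.

\subsection{$3$-Sasakian Manifolds as Links}

Identify $M$ with $\{r=1\} \subset C$. For $v \in \R^3$, put $I_v = \sum v_aI_a$ and $\omega_v = \langle I_v\cdot,\cdot\rangle$, so that
$$I_vI_w = -\langle v,w\rangle\,\mathrm{Id} + I_{v\times w}.$$
The Reeb fields $A_v = I_v(r\partial_r)$ span a rank $3$ subbundle $\Vt \subset TM$, whose orthogonal complement $\Ht$ is preserved by every $I_v$. Let $\alpha_v \in \Omega^1(M)$ be dual to $A_v$. Let $\kappa_v \in \Omega^2(M)$ be the form that equals $\omega_v$ on $\Ht$ and is annihilated by $\Vt$. We regard $\alpha = (\alpha_1,\alpha_2,\alpha_3)$ and $\kappa = (\kappa_1,\kappa_2,\kappa_3)$ as $\R^3$-valued forms.

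The Levi-Civita connection of a cone satisfies $\nabla^C(r\partial_r) = \mathrm{Id}$. Hence $\nabla^CA_v = I_v$, and so $\omega_v = \frac12 d(r^2\alpha_v)$. Restricting this to $M$, and then differentiating, gives
\begin{align} \label{eq:structure}
d\alpha_1 & = 2(\alpha_2\wedge\alpha_3 + \kappa_1), & d\kappa_1 & = 2(\alpha_2\wedge\kappa_3 - \alpha_3\wedge\kappa_2),
\end{align}
together with their cyclic permutations.

\begin{prop} \label{prop:link}
Let $L \subset M$ be a submanifold and $v \in S^2$. The following are equivalent, and when they hold we call $L$ \emph{$I_v$-CR isotropic}:
\begin{enumerate}[(i)]
\item $\Cone(L)$ is $I_v$-complex isotropic.
\item At each $x \in L$, we have $T_xL = \R A_v \oplus W_x$ for an $I_v$-invariant subspace $W_x \subset \Ht_x$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\omega_w = r\,dr\wedge\alpha_w + \frac12r^2d\alpha_w$ vanishes on $\Cone(L)$ if and only if $\alpha_w|_L = 0$. This holds for all $w \perp v$ if and only if $TL \subset \R A_v\oplus\Ht$. Moreover, $\R\partial_r\oplus T_xL$ is $I_v$-invariant if and only if $T_xL$ contains $A_v$ and the orthogonal complement of $A_v$ in $T_xL$ is $I_v$-invariant.
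\end{proof}

Condition (ii) depends only on the line $\R v$, which is determined by any one tangent space. As $L$ is connected, \emph{being $I_v$-CR isotropic for some $v \in S^1$ is therefore a local property of $L$.}

\subsection{$3$-Sasakian Manifolds as Frame Bundles} \label{sub:frames}

Let $E \subset \mathrm{End}(TQ)$ be the rank $3$ bundle that defines the quaternionic structure of $Q$, normed so that $Z$ is its unit sphere bundle. Let $\mathsf H \subset TZ$ be the horizontal distribution, and let $(g_\KE,J_\KE,\omega_\KE)$ be the K\"ahler-Einstein structure of $Z$. We use the following standard description of the maps $h$ and $p_v$.

\begin{thm}[{\cite{Kon}, \cite[Chapters 12--13]{BG}}] \label{thm:Konishi} ${}$
\begin{enumerate}[(a)]
\item The map $h \colon M \to Q$ is a Riemannian submersion with vertical bundle $\Vt$.
\item For $x \in M$, the formula $p_v(x)(h_*X) = h_*(I_vX)$, where $X \in \Ht_x$, defines a linear isometry $v \mapsto p_v(x)$ from $\R^3$ onto $E_{h(x)}$.
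\item For $v \in S^2$, the map $p_v \colon M \to Z$ is a principal circle bundle whose fibers are the orbits of $A_v$. Its derivative maps $\Ker(\alpha_v)$ isometrically onto $TZ$, taking $\Ht$ to $\mathsf H$ and $I_v$ to $J_\KE$.
\end{enumerate}
\end{thm}

Every quaternionic-K\"ahler manifold of positive scalar curvature has such an $M$ over it (after rescaling), namely the bundle of oriented orthonormal frames of $E$ \cite{Kon}. We will not need $M$ to be compact.

By (b), each $p_v$ is a section of $h^*E$. The next formula expresses the well-known fact that $\alpha$ is the connection form of $E$. We prove it in order to fix signs.

\begin{lem} \label{lem:key}
Let $\nabla$ denote the Levi-Civita connection of $Q$, and also its pullback by $h$. For $v \in \R^3$ and $X \in TM$, we have
\begin{equation} \label{eq:key}
\nabla_X\,p_v = 2\,p_{v\times\alpha(X)}.
\end{equation}
\end{lem}

\begin{proof}
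Identify $h^*TQ$ with $\Ht$, so that $p_v$ becomes $I_v$. Projecting $\nabla^C$ orthogonally to $\Ht$ gives a connection $D$ with $DI_v = 0$. We claim that $\nabla_XY = D_XY - I_{\alpha(X)}Y$. It suffices to check this when $Y$ is the horizontal lift of a vector field on $Q$. For $X \in \Ht$, it holds because $h$ is a Riemannian submersion. For $X = A_w$, we have $\nabla_XY = 0$. Also $[A_w,Y]$ is vertical and $\nabla^C_YA_w = I_wY$, so $D_XY = I_wY$. This proves the claim, and hence $\nabla_XI_v = [I_v,I_{\alpha(X)}] = 2I_{v\times\alpha(X)}$.
\end{proof}

A \emph{$p_1$-horizontal lift} of a submanifold $\Sigma \subset Z$ is a submanifold $L \subset M$ with $\alpha_1|_L = 0$ and $p_1(L) = \Sigma$. The map $p_1 \colon L \to \Sigma$ is then a surjective immersion, and so a local diffeomorphism. Since horizontal lifts of curves are unique, two such lifts through the same point agree near that point.

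\section{Totally-Complex Submanifolds} \label{sec:TC}

We now turn to submanifolds of $Q$. The following class originates with Funabashi \cite{Fun}, and we use the local formulation of Bedulli--Gori--Podest\`a \cite{BGP}.

\begin{defn} \label{def:TC}
A submanifold $U^{2k} \subset Q$, $k \geq 1$, is \emph{totally-complex} if near each of its points there is a section $j$ of $Z|_U$ such that $j(TU) = TU$, and $z(TU) \perp TU$ for all $z \in E|_U$ orthogonal to $j$. It is \emph{superminimal} if, in addition, $\nabla j = 0$ along $U$.
\end{defn}

Write $z \in Z_u$ as $z = aj + z'$ with $z' \perp j$. For $X \in T_uU$, the vector $zX$ has tangential part $ajX$ and normal part $z'X$. Therefore
\begin{align} \label{eq:lifts}
\widetilde U|_u & = \{\pm j(u)\}, & \LL(U)|_u & = Z_u \cap j(u)^\perp.
\end{align}
In particular, $j$ is unique up to sign, and $\LL(U)$ is a bundle of great circles. These circles are $g_\KE$-geodesics, as twistor fibers are totally geodesic.

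\subsection{The Bundle of Adapted Frames}

Let $U^{2k} \subset Q$ be any submanifold, $k \geq 1$, with a section $j$ of $Z|_U$ such that $j(TU) = TU$. For $v \in S^2$, define
$$P_v := p_v^{-1}(j(U)) = \{x \in h^{-1}(U) \colon p_v(x) = j(h(x))\}.$$
This is a circle bundle over $U$ whose fibers are orbits of $A_v$.

\begin{prop} \label{prop:P}
The following are equivalent:
\begin{enumerate}[(i)]
\item $P_v$ is $I_v$-CR isotropic.
\item $\nabla j = 0$.
\item $U$ is totally-complex, and superminimal if $k=1$.
\end{enumerate}
\end{prop}

The equivalence of (ii) and (iii) is known from work of Tsukada \cite{Tsu} and Alekseevsky--Marchiafava \cite{AM01}. We include the short argument.

\begin{proof}
(i)$\iff$(ii). On $P_v$ we have $p_v = j\circ h$. So by \eqref{eq:key}, $\nabla j = 0$ if and only if $v\times\alpha = 0$ on $P_v$. This says that $TP_v = \R A_v\oplus W$ with $W \subset \Ht$. Such a $W$ is automatically $I_v$-invariant, because $h_*$ identifies $W$ with $TU$ and $I_v$ with $j$.

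(ii)$\iff$(iii). These conditions do not involve $v$, so we may work on $P_1$. There, $\nabla j = 0$ means that $\alpha_2 = \alpha_3 = 0$. Since $\kappa_a(X,Y) = \langle p_a h_*X,h_*Y\rangle$, being totally-complex means that $\kappa_2 = \kappa_3 = 0$. By \eqref{eq:structure}, the first condition implies the second.

Conversely, if $\kappa_2 = \kappa_3 = 0$ on $P_1$, then \eqref{eq:structure} gives $\alpha_3\wedge\kappa_1 = \alpha_2\wedge\kappa_1 = 0$ there. Now $\kappa_1$ has rank $2k$ on $P_1$, whereas a $2$-form whose product with a nonzero $1$-form vanishes has rank at most $2$. Thus $\alpha_2 = \alpha_3 = 0$ if $k \geq 2$. If $k=1$, then (ii) is part of (iii).
\end{proof}

\begin{cor} \label{cor:P}
Suppose that $\nabla j = 0$. Then
\begin{align*}
p_v^{-1}(\widetilde U) & = P_v\sqcup P_{-v}, & p_1^{-1}(\LL(U)) & = \bigsqcup_{v\in S^1}P_v,
\end{align*}
and each $P_v$ with $v \in S^1$ is a $p_1$-horizontal lift of $\LL(U)$.
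\end{cor}

\begin{proof}
Each $x \in h^{-1}(U)$ lies in $P_v$ for exactly one $v \in S^2$, and then $\langle p_1(x),j\rangle = v_1$. So both equalities follow from \eqref{eq:lifts}. If $v \in S^1$, then $\alpha_1$ vanishes on $P_v$ by Proposition~\ref{prop:P}. Hence $p_1$ immerses the circle $P_v|_u$ into the circle $\LL(U)|_u$, and such an immersion is onto.
\end{proof}

\begin{example} \label{ex:sphere}
Let $n \geq 2$, and let $U$ be a small round $2$-sphere in the totally geodesic $S^4 = \HP^1 \subset \HP^n$. An oriented orthonormal basis $(X,Y)$ of $T_uU$ lies in one quaternionic line, so $Y = jX$ for a unique $j \in Z_u$. If $z \perp j$, then $zX$ and $zY$ are orthogonal to both $X$ and $Y$. Thus $U$ is totally-complex.

If $j$ were parallel, the second fundamental form would satisfy $B(\cdot,j\,\cdot) = jB$, and so $B(Y,Y) = -B(X,X)$. But $U$ is not minimal. By Proposition~\ref{prop:P}, the compact component $P_v$ of $p_v^{-1}(\widetilde U)$ is not $I_v$-CR isotropic. Being tangent to $A_v$, it is not CR isotropic for any other complex structure either. So superminimality cannot be omitted from Theorem~\ref{thm:A} when $k = 1 < n$.
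\end{example}

\subsection{Compact Circle Bundle Lifts}

The next lemma supplies all of our global statements. Its first step follows \cite[\S5.2]{AKM}.

\begin{lem} \label{lem:global}
Let $\Sigma^{2k+1} \subset Z$ be a compact submanifold that is locally of the form $\LL(U')$, with $U'$ totally-complex and superminimal. Then $U := \tau(\Sigma)$ is a totally-complex, superminimal submanifold, and $\Sigma = \LL(U)$.
\end{lem}

\begin{proof}
For $u \in U$, the set $\Sigma\cap Z_u$ is a compact $1$-manifold that is locally an arc of a great circle. Its components are therefore great circles. Any two great circles meet, so there is just one component.

Given $z \in \Sigma$, choose a connected open neighborhood $\Sigma' \subset \Sigma$ of $z$ that is open in some $\LL(U')$, and shrink $U'$ to $\tau(\Sigma')$. For $u \in U'$, the great circles $\Sigma\cap Z_u$ and $\LL(U')|_u$ share an arc, and so coincide. Thus $\Sigma\cap\tau^{-1}(U') = \LL(U')$. This submanifold has the same dimension as $\Sigma$, so it is open in $\Sigma$. Consequently $U\setminus U' = \tau(\Sigma\setminus\LL(U'))$ is compact, and $U$ agrees with $U'$ near $\tau(z)$. Both claims follow.
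\end{proof}

\begin{rmk} \label{rmk:local}
As observed in \cite{BGP}, the section $j$ need not exist globally. For instance, the Veronese surface $U = \mathbb{RP}^2 \subset S^4$ is superminimal but not orientable. Here $L = p_2^{-1}(\widetilde U)$ is compact and $p_1(L) = \LL(U)$ is embedded, so the global statements must allow such $U$.
\end{rmk}

\section{Characterizations of Complex Isotropic Cones} \label{sec:main}

We now prove Theorem~\ref{thm:A}, including the further conditions listed in \cite[Theorem 6.1]{AKM}.

\begin{thm} \label{thm:main}
Let $L^{2k+1} \subset M^{4n+3}$ be a submanifold, $1 \leq k \leq n$. The following are equivalent, where $U^{2k} \subset Q$ denotes a totally-complex submanifold, superminimal if $k=1$:
\begin{enumerate}[(1)]
\item $\Cone(L)$ is $I_v$-complex isotropic for some $v \in S^1$.
\item $L$ is $I_v$-CR isotropic for some $v \in S^1$.
\item Locally, $L$ is $p_v^{-1}(V)$ for some $v \in S^1$ and some horizontal $J_\KE$-complex $V^{2k} \subset Z$.
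\item Locally, $L$ is $p_v^{-1}(\widetilde U)$ for some $v \in S^1$ and some $U$.
\item Locally, $L$ is a $p_1$-horizontal lift of $\LL(U)$ for some $U$.
\end{enumerate}
When $L$ is compact and $p_1(L)$ is embedded, one may add:
\begin{itemize}
\item[$(\star)$] $L$ is a $p_1$-horizontal lift of $\LL(U)$ for some $U$.
\end{itemize}
\end{thm}

\begin{proof}
In (4) and (5) we may shrink $U$, and so assume that $j$ is defined on all of $U$. Recall also that (2) is a local property.

(1)$\iff$(2). See Proposition~\ref{prop:link}.

(2)$\implies$(4). The derivative of $h|_L$ has kernel $\R A_v$. By the constant rank theorem, each point of $L$ has a neighborhood $L'$ that $h$ maps submersively, with connected fibers, onto a submanifold $U^{2k} \subset Q$. The fibers are arcs of $A_v$-orbits, on which $p_v$ is constant. Thus $p_v = j\circ h$ on $L'$ for a smooth section $j$ of $Z|_U$. This section preserves $TU = h_*W$, because $W$ is $I_v$-invariant. It is parallel by \eqref{eq:key}, because $v\times\alpha = 0$ on $L'$. So $U$ is as required by Proposition~\ref{prop:P}, and $L' \subset p_v^{-1}(\widetilde U)$ is open since the dimensions agree.

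(4)$\implies$(5). By Corollary~\ref{cor:P}, $L$ is locally $P_v$ or $P_{-v}$, and these are $p_1$-horizontal lifts of $\LL(U)$.

(5)$\implies$(2). By Corollary~\ref{cor:P}, each point $x$ of a horizontal lift of $\LL(U)$ lies on one of the horizontal lifts $P_v$ with $v \in S^1$. The two lifts agree near $x$, and $P_v$ is $I_v$-CR isotropic by Proposition~\ref{prop:P}.

(4)$\implies$(3)$\implies$(2). By Theorem~\ref{thm:Konishi}(c), $p_v^{-1}(V)$ satisfies Proposition~\ref{prop:link}(ii) if and only if $V$ is horizontal and $J_\KE$-complex. This gives the second implication. With $V = \pm j(U)$ and Proposition~\ref{prop:P}, it also gives the first.

(5)$\iff$($\star$). Assume (5). Then $L$ is a $p_1$-horizontal lift of the compact submanifold $\Sigma = p_1(L)$. As $p_1 \colon L \to \Sigma$ is a local diffeomorphism, $\Sigma$ satisfies the hypothesis of Lemma~\ref{lem:global}, which gives ($\star$). The converse is trivial.
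\end{proof}

\section{Applications} \label{sec:app}

In this section we prove Theorems~\ref{thm:B} and~\ref{thm:C} by lifting to $M$. The two $2$-forms on $Z$ are given by
\begin{align} \label{eq:forms}
p_1^*\omega_\KE & = \kappa_1 + \alpha_2\wedge\alpha_3 = \tfrac12 d\alpha_1, & p_1^*\omega_\NK & = 2\kappa_1 - \alpha_2\wedge\alpha_3.
\end{align}
If $\Sigma \subset Z$ is $\omega_\KE$-isotropic, then $\alpha_1$ is closed on $p_1^{-1}(\Sigma)$, so $\Sigma$ has local $p_1$-horizontal lifts. In both theorems, these lifts will have tangent spaces as in Proposition~\ref{prop:link}(ii), except that $v$ might vary from point to point. We rule this out by differentiating twice, refining a computation in \cite[\S4.4]{AKM}.

\begin{lem} \label{lem:const}
Let $L \subset M$ be a submanifold such that $T_xL = \R A_{v(x)}\oplus W_x$ at each $x \in L$, where $v(x) \in S^1$ and $0 \neq W_x \subset \Ht_x$.
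\begin{enumerate}[(a)]
\item We have $I_wW_x \perp W_x$ for all $w \perp v(x)$.
\item If each $W_x$ is $I_{v(x)}$-invariant, then $L$ is $I_v$-CR isotropic for a constant $v \in S^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are local, and $\R v(x) = \alpha(T_xL)$, so we may take $v$ to be smooth. On $L$, we then have $\alpha = v\beta$ for a $1$-form $\beta$ with kernel $W$. The products $\alpha_a\wedge\alpha_b$ vanish on $L$, so \eqref{eq:structure} reads
\begin{equation} \label{eq:dv}
dv\wedge\beta + v\,d\beta = 2\kappa.
\end{equation}

(a) On $W$, this gives $2\kappa = v\,d\beta$. Hence $\kappa_w$ vanishes on $W_x$ for $w \perp v(x)$.

(b) Since $A_v$ annihilates $\kappa$, part (a) shows that $\kappa|_L$ takes values in $\R v$. But $dv$ takes values in $v^\perp$, so \eqref{eq:dv} forces $dv\wedge\beta = 0$. Thus $dv = \lambda\beta$ for some $\lambda \colon L \to \R^3$. Differentiating and restricting to $W$ gives $\lambda\,d\beta|_W = 0$. For a unit vector $X \in W$ we have $d\beta(X,I_vX) = 2\kappa_v(X,I_vX) = 2$, so $\lambda = 0$.
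\end{proof}

\subsection{Doubly Lagrangian Submanifolds}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $U$ be as stated. Locally, $\LL(U)$ has the horizontal lift $P_2$, on which $\alpha_1 = \alpha_3 = 0$. So $\alpha_2\wedge\alpha_3$ and $d\alpha_1$ vanish on $P_2$, and hence so do both forms in \eqref{eq:forms}.

Conversely, let $\Sigma$ be compact and Lagrangian for both forms, and let $L$ be a local horizontal lift. Then $\alpha_1$, $\alpha_2\wedge\alpha_3$, and $\kappa_1$ vanish on $L$. We count dimensions as in \cite{Storm,AKM}. The projection of $T_xL$ to $\Vt$ lies in a line $\R A_v$ with $v = v(x) \in S^1$. Its projection $W_x$ to $\Ht$ is $\kappa_1$-isotropic, so $\dim W_x \leq 2n$. As $\dim L = 2n+1$, we get $T_xL = \R A_v\oplus W_x$ and $\dim W_x = 2n$.

By Lemma~\ref{lem:const}(a), for each unit vector $w \perp v$, the map $I_w$ interchanges $W_x$ with its orthogonal complement in $\Ht_x$. So $I_v = I_wI_{v\times w}$ preserves $W_x$, and $L$ is CR isotropic by Lemma~\ref{lem:const}(b). Theorem~\ref{thm:main}(5) and Lemma~\ref{lem:global} now give $\Sigma = \LL(U)$.
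\end{proof}

\subsection{$\Re(\gamma)$-Calibrated $3$-folds}

Following \cite{AKM}, consider the complex $3$-form on $M$ given by
$$\Gamma = (\alpha_2 - i\alpha_3)\wedge(\kappa_2 + i\kappa_3), \qquad \Re(\Gamma) = \alpha_2\wedge\kappa_2 + \alpha_3\wedge\kappa_3.$$

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:structure} and Cartan's formula, the Lie derivative along $A_1$ multiplies $\alpha_2 - i\alpha_3$ by $-2i$ and $\kappa_2 + i\kappa_3$ by $2i$. So $\Gamma$ is $A_1$-invariant. Also $\iota_{A_1}\Gamma = 0$, so $\Gamma = p_1^*\gamma$ for a unique $3$-form $\gamma$ on $Z$.

Choose an orthonormal basis $(X_l,I_1X_l,I_2X_l,I_3X_l)_{l=1}^n$ of $\Ht_x$, with dual basis $(\rho_{l0},\rho_{l1},\rho_{l2},\rho_{l3})_{l=1}^n$. On $\Ker(\alpha_1)|_x \cong T_{p_1(x)}Z$, we have
\begin{align*}
\omega_\KE & = \alpha_2\wedge\alpha_3 + \sum_l(\rho_{l0}\wedge\rho_{l1} + \rho_{l2}\wedge\rho_{l3}), \\
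\gamma & = (\alpha_2 - i\alpha_3)\wedge\sum_l(\rho_{l0} + i\rho_{l1})\wedge(\rho_{l2} + i\rho_{l3}).
\end{align*}
The existence of such orthonormal coframes is the definition of a compatible $\Sp(n)\U(1)$-structure \cite[\S4.1]{AKM}. By Lemma~\ref{lem:linear}, $\Re(\gamma)$ has comass one.

If $U^2$ is totally-complex and superminimal, then $\LL(U)$ locally has the horizontal lift $P_2$, whose tangent spaces have the form $\mathrm{span}(A_2,X,I_2X)$. By Lemma~\ref{lem:linear}(b), $\LL(U)$ is $\Re(\gamma)$-calibrated and $\omega_\KE$-isotropic.

Conversely, let $\Sigma^3$ be compact, $\Re(\gamma)$-calibrated, and $\omega_\KE$-isotropic. Its local horizontal lifts are CR isotropic by Lemmas~\ref{lem:linear}(b) and~\ref{lem:const}(b). Again, Theorem~\ref{thm:main}(5) and Lemma~\ref{lem:global} give $\Sigma = \LL(U)$.
\end{proof}

\appendix

\section{Appendix: Linear Algebra of $\Re(\Gamma)$}

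The following facts are proved in \cite[\S4.3]{AKM} with the help of a normal form of Aslan \cite{Aslan}. We obtain them from a sum-of-squares identity.

\begin{lem} \label{lem:linear}
Let $\Pi \subset \Ker(\alpha_1)|_x$ be a $3$-plane.
\begin{enumerate}[(a)]
\item We have $\Re(\Gamma)(\Pi) \leq 1$ for either orientation of $\Pi$.
\item $\Pi$ is $\Re(\Gamma)$-calibrated and $p_1^*\omega_\KE$-isotropic if and only if $\Pi = \mathrm{span}(A_v,X,I_vX)$ for some $v \in S^1$ and some unit vector $X \in \Ht_x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Orient $\Pi$, and take a singular value decomposition of $\alpha \colon \Pi \to e_1^\perp$. After adjusting signs, we obtain $v \in S^1$, $w = e_1\times v$, real numbers $a,b$, and an oriented orthonormal basis of $\Pi$ of the form
$$X_1 = aA_v + Y_1, \qquad X_2 = bA_w + Y_2, \qquad X_3, \qquad\quad \text{with } Y_1,Y_2,X_3 \in \Ht_x.$$
Since $\Re(\Gamma) = \alpha_v\wedge\kappa_v + \alpha_w\wedge\kappa_w$, we have $\Re(\Gamma)(\Pi) = b\langle Y_1,I_wX_3\rangle - a\langle Y_2,I_vX_3\rangle$. Using $|Y_1|^2 = 1-a^2$ and $|Y_2|^2 = 1-b^2$, we find
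$$2 - 2\,\Re(\Gamma)(\Pi) = |Y_1 - bI_wX_3|^2 + |Y_2 + aI_vX_3|^2 \geq 0.$$

(b) If $\Pi$ is calibrated, then $Y_1 = bI_wX_3$ and $Y_2 = -aI_vX_3$. As $I_1I_w = -I_v$, this gives
$$(p_1^*\omega_\KE)(X_1,X_2) = ab + \langle I_1Y_1,Y_2\rangle = 2ab.$$
If $\Pi$ is also isotropic, then $b=0$ or $a=0$. Accordingly, $\Pi$ is $\mathrm{span}(A_v,X_3,I_vX_3)$ or $\mathrm{span}(A_w,X_3,I_wX_3)$.

Conversely, $\Re(\Gamma)(A_v,X,I_vX) = \kappa_v(X,I_vX) = 1$. On this plane $\alpha_2\wedge\alpha_3$ vanishes, and so does $\kappa_1$, because $\langle I_1X,I_vX\rangle = 0$.
\end{proof}

\end{document}
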